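\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}

\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Optimal Download Cost of\\ Private Information Retrieval for Arbitrary Message Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user fetches one of $K$ messages that are replicated at $N$ non-communicating databases, and no single database may learn which one. Sun and Jafar proved that for messages of $L$ symbols, over any finite alphabet shared by messages and answers, the least possible worst-case download is $\lceil L/C\rceil$ symbols, where $C=(1+1/N+\cdots+1/N^{K-1})^{-1}$. Their proof concatenates three schemes, the main one being generated by a recursive algorithm. We give a short, self-contained proof that uses one explicit scheme for all $L$. The scheme is driven by key vectors modulo $N$, as in the code of Tian, Sun and Chen, and the new step is to run through just those keys whose first nonzero coordinate is $1$. Decoding is a subtraction, the download cost is read off from the definition, and privacy is a count that does not need to be evaluated.
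\end{abstract}

\section{Introduction}
The PIR problem \cite{CGKS} asks how cheaply a user can obtain one of $K$ messages from $N$ replicated databases while hiding its index from each of them. Sun and Jafar \cite{SJcap} showed that the supremum of the ratio of message length to download is
\begin{equation}
C=\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1},
\end{equation}
and in \cite{SJ} they showed that for every fixed message length $L$ the optimal worst-case download is exactly $\lceil L/C\rceil$. The core of \cite{SJ} is a scheme for $L=N^{K-1}$. Its queries are grown by alternating two subroutines, and are analyzed through a structure lemma and coupled recurrences. General $L$ is then reached by concatenation with two instances of a scheme of Shah, Rashmi and Ramchandran \cite{SRR}.

Other constructions cover special lengths or a weaker cost measure. Blackburn, Etzion and Paterson \cite{BEP} give a non-recursive scheme of rate $C$ for multiples of $N^K$, with requests indexed by a subset of the $N$-ary vectors, and an averaging technique that turns expected download into worst-case download. Zhang and Xu \cite{ZX,XZ} reach length $N^{K-1}$ over finite fields, as a special case of PIR with collusion, by solving recurrences for the numbers of requests. Tian, Sun and Chen \cite{TSC} give a very simple code of length $N-1$, driven by a uniform key in $\mathbb Z_N^{K-1}$, which has rate $C$ in \emph{expected} download; similar modular keys appear in \cite{BEP}. Running that code once for each key gives worst-case rate $C$ at length $(N-1)N^{K-1}$, which is longer than $N^{K-1}$ by a factor of $N-1$. We know of no proof for all $L$ other than that of \cite{SJ}.

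In this work we remove the factor $N-1$ by keeping only the keys whose first nonzero coordinate is $1$, and replacing the zero key by the direct download of one symbol. Symbols that are left over are treated by the same rule with random keys, so one scheme covers every $L$. The keys, and their completion to a vector with coordinate sum $n$ at database $n$, are taken from \cite{TSC}. The use of private permutations, which leave a database with only the types of the requested sums, is taken from \cite{SJcap,SJ}. Our converse is the argument of \cite{SJcap} in condensed form, and we claim no novelty for it. No result of these papers is assumed.

{\it Notation: $[a:b]=\{a,a+1,\ldots,b\}$, and $W_{[1:k]}=(W_1,\ldots,W_k)$, which is empty for $k=0$. $\mathbb Z_m$ denotes the integers modulo $m$. For a vector $x$ over $\mathbb Z_m$, $\sigma(x)\in\mathbb Z_m$ is the sum of its coordinates, and its support is the set of indices of its nonzero coordinates. We call $x$ \emph{monic} if it is nonzero and its first nonzero coordinate is $1$. We write $X\sim Y$ if $X$ and $Y$ have the same distribution.}

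\section{Problem Statement}
The model is that of \cite{SJ}. Each of $N$ databases holds the messages $W_1,\ldots,W_K\in\mathbb Z_M^L$. A user who wants $W_\theta$ draws random queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$, independently of the messages, and sends $Q_n^{[\theta]}$ to database $n$. On query $q$, database $n$ returns a string $A_n(q)$ of $M'$-ary symbols. This string may be any function of $q$ and the messages, and its length is determined by $q$. Writing $A_n^{[\theta]}=A_n(Q_n^{[\theta]})$, we require
\begin{align}
&[\mbox{Correctness}]&& W_\theta \mbox{ is determined by } Q^{[\theta]}_{[1:N]} \mbox{ and } A^{[\theta]}_{[1:N]},\label{corr}\\
&[\mbox{Privacy}]&& Q_n^{[\theta]}\sim Q_n^{[\theta']}\mbox{ for all } n,\theta,\theta'.\label{priv}
\end{align}
The download cost $D$ of a scheme is the largest total length of the $N$ answers, over all $\theta$ and all realizations of the queries. $D_L$ is the minimum of $D$ over all schemes, linear or not. Throughout, $N,K,L\ge1$ and $M,M'\ge2$ are integers.

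\section{Results}
\subsection{Optimal Download Cost for Matching Alphabet $(M=M')$}
\begin{theorem}[Sun and Jafar \cite{SJ}]\label{thm:main}
If $M=M'$, then $D_L=\lceil L/C\rceil$ for all $N$, $K$, $L$ and $M$.
\end{theorem}
We prove the converse in Section \ref{sec:conv} and achievability in Section \ref{sec:ach}. Two observations explain the shape of the proof.
\begin{enumerate}
\item Let $N\ge2$, and put
\begin{equation}
G=\left\lfloor \frac{L}{N^{K-1}}\right\rfloor,\qquad J=\left\lceil\frac{L-G}{N-1}\right\rceil.\label{GJ}
\end{equation}
Summing the geometric series and using $\lceil t/m\rceil=\lceil\lceil t\rceil/m\rceil$, which holds for real $t$ and integer $m\geq1$, we get
\begin{equation}
\left\lceil\frac LC\right\rceil=L+\left\lceil\frac{L-L/N^{K-1}}{N-1}\right\rceil=L+J.\label{cost}
\end{equation}
So it is enough to fetch $G$ symbols directly, and the others in batches of at most $N-1$ with one extra download per batch.
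\item In \cite{SJ} the queries are made symmetric step by step, and the recurrences are needed to find how many symbols the result retrieves and at what cost. Here those two numbers are fixed at the outset, and only privacy needs an argument.
\end{enumerate}

\subsection{Optimal Download Cost for Mismatched Alphabet $(M\ne M')$}
The second result of \cite{SJ} follows in a few lines, given in Section \ref{sec:mis}. Put $\ell=L\log_{M'}M$ and $L'=\lceil\ell\rceil$.
\begin{theorem}\label{thm:mis}
If $N\ge2$, then $\lceil L'/C\rceil-2\le D_L\le\lceil L'/C\rceil$. If $N=1$, then $D_L=\lceil K\ell\rceil$.
\end{theorem}
The October 2016 version of \cite{SJ} states the first assertion for all $N$, but $N=1$ has to be separated. For $N=1$, $K=4$, $L=1$, $M=2$, $M'=16$, one symbol carries all the messages, whereas $\lceil L'/C\rceil-2=2$.

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}
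We allow any $M'$, so that the bound also serves Theorem \ref{thm:mis}. Take the messages to be independent and uniform, and measure entropy in base $M'$, so that $H(W_k)=\ell$. For $k\in[0:K]$ and a fixed query $q$, define
\begin{equation}
f_{n,k}(q)=H\big(A_n(q)\mid W_{[1:k]}\big),\qquad h_k=\sum_{n=1}^N \mathbb E\, f_{n,k}\big(Q_n^{[\theta]}\big).
\end{equation}
By (\ref{priv}), $h_k$ does not depend on $\theta$. Also $h_K=0$, and $h_0\le D$ because the entropy of a string of fixed length is at most that length.

Let $k\in[1:K]$. Fix a realization $q_1,\ldots,q_N$ of the queries for $\theta=k$, and let $A=(A_1(q_1),\ldots,A_N(q_N))$. By (\ref{corr}), $A$ determines $W_k$, so
\begin{equation}
\sum_{n} f_{n,k-1}(q_n)\ \ge\ H(A\mid W_{[1:k-1]})\ =\ \ell+H(A\mid W_{[1:k]})\ \ge\ \ell+\frac1N\sum_n f_{n,k}(q_n).
\end{equation}
The first inequality is subadditivity, and the second holds because $H(A\mid W_{[1:k]})\ge f_{n,k}(q_n)$ for each $n$. Averaging over the queries gives $h_{k-1}\ge\ell+h_k/N$. Hence
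\begin{equation}
D\ \ge\ h_0\ \ge\ \ell\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)=\frac{\ell}{C}.\label{lower}
\end{equation}
When $M=M'$ we have $\ell=L$, and the integer $D$ is at least $\lceil L/C\rceil$.\hfill\QED

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
For $N=1$ the user downloads all $KL=L/C$ symbols. From now on $N\ge2$. Message symbols are added in $\mathbb Z_M$.

\subsection{Example}
\subsubsection*{$K=3$ Messages, $N=3$ Databases, $L=12$ Symbols Per Message}
Here $G=1$, $J=6$ and $\lceil L/C\rceil=18$. Let $a_i,b_i,c_i$ be the symbols of $W_1,W_2,W_3$ after private random permutations, and let $\theta=1$. The user fetches $a_1$ directly, and the other eleven symbols in five batches of two and one batch of one. Each batch has a key. The support of the key says which of $b,c$ interfere, and its coordinate sum says which database returns the interference alone.
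\begin{equation*}
\begin{array}{|c|l|c|c|c|}\hline
\mbox{batch}&\mbox{key}&\mbox{DB1}&\mbox{DB2}&\mbox{DB3}\\\hline
\mbox{direct}&&a_1&&\\
1&(1,0)\bmod 3&b_1&a_2+b_1&a_3+b_1\\
2&(0,1)\bmod 3&c_2&a_4+c_2&a_5+c_2\\
3&(1,1)\bmod 3&a_6+b_3+c_3&b_3+c_3&a_7+b_3+c_3\\
4&(1,2)\bmod 3&a_8+b_4+c_4&a_9+b_4+c_4&b_4+c_4\\\hline
5&(0,2)\bmod 3&a_{10}+c_5&c_5&a_{11}+c_5\\
6&(1,1)\bmod 2&a_{12}+b_6+c_6&b_6+c_6&\\\hline
\end{array}
\end{equation*}
The first four keys are the monic vectors of $\mathbb Z_3^2$. Down to batch 4, each column treats the three messages alike, apart from the subscripts, which the permutations hide. The last two keys are drawn at random, and the table shows one outcome.

\subsection{Description of the Scheme}
Let $G$ and $J$ be as in (\ref{GJ}). The user draws independent uniform permutations $\gamma_1,\ldots,\gamma_K$ of $[1:L]$ and sets $U_k(i)=W_k(\gamma_k(i))$.

\medskip\noindent{\bf [Batches]} Set aside the first $G$ symbols of $U_\theta$. Cut the other $L-G$, in order, into $J$ batches, all of size $N-1$ except possibly the last. Write $m_j-1$ for the size of batch $j$, so that $2\le m_j\le N$.

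\medskip\noindent{\bf [Keys]} Batch $j$ gets a key $y_j\in\mathbb Z_{m_j}^{K-1}$, whose coordinates are indexed by the undesired messages $k\ne\theta$ in increasing order. There are $(N^{K-1}-1)/(N-1)$ monic vectors in $\mathbb Z_N^{K-1}$, since each nonzero residue leads equally many nonzero vectors. The first $G(N^{K-1}-1)/(N-1)$ keys make $G$ passes through these vectors. There are enough batches of size $N-1$ for this, because $G(N^{K-1}-1)\le L-G$. The remaining keys are uniform, and independent of each other and of the permutations.

\medskip\noindent{\bf [Requests]} The $G$ symbols set aside are requested directly from database 1. Batch $j$ uses the databases $n\in[1:m_j]$ and the interference\footnote{$U_k(j)$ exists because $J\le L$. An empty sum is $0$, and is requested and counted like any other sum.}
\begin{equation}
I_j=\sum_{k\ne\theta:\ y_j(k)\ne0}U_k(j).
\end{equation}
The database with $n\equiv\sigma(y_j)\pmod{m_j}$ is asked for $I_j$. The other $m_j-1$ databases are matched in order with the $m_j-1$ symbols of the batch, and each is asked for its symbol plus $I_j$.

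\medskip\noindent{\bf [Queries]} Every request has the form $\sum_{k\in S}W_k(p_k)$ for some $S\subseteq[1:K]$, called its \emph{type}. It is transmitted as $S$ together with the positions $(p_k)_{k\in S}$. The query to a database is the list of its requests, sorted by type according to a fixed order on the subsets of $[1:K]$. Requests of equal type stay in the order in which they were made.

\subsection{Proof of Correctness, Optimality and Privacy}
\begin{lemma}\label{lem:corr}
The scheme is correct and has download cost $\lceil L/C\rceil$.
\end{lemma}
{\it Proof:} Each symbol of $W_\theta$ is requested either alone or added to a sum $I_j$ that is itself requested, and the queries display all the positions. So subtraction recovers $W_\theta$. There is one request for each desired symbol and one more for each batch. The cost is therefore $L+J$, which equals $\lceil L/C\rceil$ by (\ref{cost}).\hfill\QED

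\begin{lemma}\label{lem:priv}
The scheme is private.
\end{lemma}
{\it Proof:} Fix a database $n$, and condition on the keys. This fixes the list of types in its query. No $U_k(i)$ occurs twice in the query, because a desired symbol is used only once, and for $k\ne\theta$ the symbol $U_k(j)$ is used only in batch $j$, which sends at most one request to database $n$. So for each $k$, the positions of $W_k$ in the query form a uniformly random sequence of distinct elements of $[1:L]$, one for each listed type that contains $k$. These $K$ sequences are independent. Thus the conditional distribution of the query depends on $\theta$ and the keys only through the multiset of types. It remains to show that the distribution of this multiset does not depend on $\theta$.

For each batch $j$ with $n\le m_j$, extend the key by a \emph{last} coordinate, indexed by $\theta$:
\begin{equation}
x_j=\big(y_j,\ n-\sigma(y_j)\big)\in\mathbb Z_{m_j}^K.
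\end{equation}
The new coordinate is zero exactly when database $n$ is asked for $I_j$ alone. So the request of batch $j$ has type equal to the support of $x_j$. Moreover, $y_j\mapsto x_j$ is a bijection from the keys onto the vectors with coordinate sum $n$.

\smallskip\noindent{\it Random keys.} The corresponding $x_j$ are independent, and each is uniform among the vectors with coordinate sum $n$. Their supports therefore have a joint distribution that does not depend on $\theta$.

\smallskip\noindent{\it Monic keys and direct requests.} Group each of the $G$ passes with one of the $G$ direct requests. A vector in $\mathbb Z_N^K$ is monic exactly when either its first $K-1$ coordinates form a monic vector, or it is $(0,\ldots,0,1)$. The latter vector has support $\{\theta\}$ and coordinate sum $1$, so it accounts for the direct request to database 1. Hence the types that one group sends to database $n$ are the supports, with multiplicity, of \emph{all} monic vectors in $\mathbb Z_N^K$ with coordinate sum $n$. Such a vector with support $S\neq\emptyset$ has a $1$ in the first coordinate of $S$, followed by nonzero entries in the others. So type $S$ occurs
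\begin{equation}
\Big|\big\{(z_2,\ldots,z_{|S|})\in(\mathbb Z_N\setminus\{0\})^{|S|-1}:\ 1+z_2+\cdots+z_{|S|}\equiv n \pmod N\big\}\Big|\label{count}
\end{equation}
times in each group, and this number does not depend on $\theta$.\hfill\QED

\medskip
Lemmas \ref{lem:corr} and \ref{lem:priv}, together with Section \ref{sec:conv}, prove Theorem \ref{thm:main}.

\medskip\noindent{\it Remark:} The numbers (\ref{count}) satisfy the recurrence and initial values that define $v(n,|S|)$ in \cite{SJ}. So for $L=N^{K-1}$ the two schemes send each database the same types. The proof above uses neither that recurrence nor the values of these numbers.

\section{Proof of Theorem \ref{thm:mis}}\label{sec:mis}
\subsection{Converse}
By (\ref{lower}), $D_L\ge\lceil\ell/C\rceil$. For $N=1$ this is $\lceil K\ell\rceil$. For $N\ge2$ we have $1/C<2$ and $\ell>L'-1$, so $\ell/C>L'/C-2$ and $D_L\ge\lceil L'/C\rceil-2$.

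\subsection{Achievability}
Since $M^L\le (M')^{L'}$, each message can be encoded injectively by $L'$ symbols of the $M'$-ary alphabet. Theorem \ref{thm:main} then gives $D_L\le\lceil L'/C\rceil$. For $N=1$, the database encodes all $K$ messages jointly by $\lceil K\ell\rceil$ symbols and sends them.\hfill\QED

\section{Conclusion}
The optimal download cost $\lceil L/C\rceil$ is attained for every $L$ by a single scheme, which fetches $\lfloor L/N^{K-1}\rfloor$ symbols directly and pays one extra symbol for each batch of the rest. The direct requests are hidden because they supply the one monic vector that the monic keys miss. The scheme still relies on random permutations of the message symbols, and we have made no attempt to reduce its upload cost.

\end{document}
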